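\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\qs}{\boldsymbol{q}}
\newcommand{\hqs}{\hat{\boldsymbol{q}}}

\title{Short Proofs for Bayesian Budget Feasible Posted Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BH16} proved that a principal with a hard budget loses little by posting prices instead of running the Bayesian optimal procurement mechanism. Their result has two parts, one for submodular values and arbitrary arrival orders, and one for additive values and a chosen order. We give a short proof of each. For the first, one change of measure replaces contention resolution and the FKG inequality, and slightly improves the bound. For the second, evaluating a knapsack program at a Poisson vector replaces a chain of reductions to a worst-case instance. Beyond elementary probability, we use only Myerson's payment formula and Stirling's inequality.
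\end{abstract}

\section{Introduction}

A requester on a crowdsourcing platform has a fixed sum to spend on workers. She knows what each group of workers is worth to her, but she knows their costs only in distribution. The easiest thing for her to do is to name a price for each worker and to hire those who agree, for as long as she can pay them.

\citet{BH16} showed that this is nearly as good as any truthful mechanism when no price exceeds a $1/k$ fraction of the budget. Their main result consists of two guarantees, Theorems~13 and~16 in the arXiv version, whose numbering we use throughout. Each is derived from a substantial earlier theorem. This paper proves both directly, for the same mechanisms and against the same benchmark.

\paragraph{Overview of Approach.}
We keep the first step of the original argument, which chooses prices that respect the budget in expectation. The difficulty is to bound the loss when the willing agents cost more than the budget.

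For submodular values, we write off every outcome in which this happens. Such outcomes are rare, but they might be unusually valuable. We therefore carry the value function through the proof of the Chernoff bound. The weight used in that proof is a product over agents, so its only effect is to raise each acceptance probability by a factor of at most $1+\eta$. The expected value rises by at most the same factor.

For additive values, the mechanism earns at least the optimum of a fractional knapsack program. This optimum is concave in the amounts of the items on hand, so its expectation can only drop if those amounts are made Poisson. For Poisson amounts it is enough to shrink all the items by a common factor. Every item then keeps the same share of its expected value, whatever its value, price and probability.

\paragraph{Related work.}
Budget feasible mechanisms were introduced by \citet{Sin10}, and \citet{EG14} solved the additive Bayesian problem with a budget in expectation. The material of Section~\ref{s:exante} is known. It follows \citet{BH16} and rests on ideas of \citet{Mye81}, \citet{BR89} and \citet{CCPV07}. We prove it so that the whole argument is on the page.

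For the submodular guarantee, \citet{BH16} view the mechanism as a monotone contention resolution scheme \citep{VCZ11} and invoke a theorem of \citet{BKNS10}, which is proved with the FKG inequality. The idea of discarding overflowing outcomes appears in \citet{LMNS09} and \citet{KST13}, who sum over the possible amounts of overflow. We use instead the classical change of measure of large deviation theory.

For the additive guarantee, \citet{BH16} reduce to equal prices and invoke the correlation gap theorem of \citet{Yan11}. \citet{CEGMM10} obtained that bound independently, by equalizing values, splitting variables and passing to a Poisson limit. The same constant occurs in budgeted ad allocation \citep{AHL12,DSA12}. \citet{EGKT26} adapt the analysis of Balkanski and Hartline to the principal's utility and report a repair of a minor gap in it. Our two remarks on that paper's lemmas may overlap with their repair, and we claim no priority for them.

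Comparison with a Poisson variable in the convex order is a standard tool, which \citet{BFGG20} apply to truncated binomial variables. The argument closest to ours is Lemma~B.4 of \citet{JL26}, which treats unit sizes and integer $k$. They replace Bernoulli summands by Poisson ones in a truncated count, differentiate in the mean to handle slack, and then pass to weights. We make the replacement inside the knapsack program, using a chord argument of the kind found in \citet{Hoe63}. Sharing capacity in proportion to Poisson variables is an idea we take from \citet{BZ22}.

\paragraph{Our results.}
Let
\[
\rho_k=\Big(1-\frac1{\sqrt{2\pi k}}\Big)\Big(1-\frac1k\Big).
\]
Figure~\ref{f:results} lists the guarantees we prove. The first three rows are the main result of \citet{BH16}. The last row, and the extension of the first three to irregular distributions, follow from the same lemmas. We do not revisit their algorithms for computing and derandomizing prices.

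\begin{figure}[t]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Values & Order & Guarantee & Here & Original\\ \hline\hline
Submodular & Arbitrary & $(1-\frac1e)(1-\epsilon)(1-e^{-\epsilon^2k/8})$ & Theorem~\ref{t:oblivious} & Theorem 13\\ \hline
Additive & Arbitrary & $(1-\epsilon)(1-e^{-\epsilon^2k/8})$ & Theorem~\ref{t:oblivious} & Theorem 13\\ \hline
Additive & Bang-per-buck & $\rho_k$ & Theorem~\ref{t:sequential} & Theorem 16\\ \hline
Symmetric submodular & Arbitrary & $\rho_k$ & Corollary~\ref{c:symmetric} & Theorem 29\\ \hline
\end{tabular}
\caption{Fractions of the optimal value earned by posted prices. The first two rows need $k\ge2/\epsilon$. In those rows the original has the smaller exponent $\epsilon^2(1-\epsilon)k/12$ in place of $\epsilon^2k/8$.}
\label{f:results}
\end{figure}

\paragraph{Discussion about simplicity.}
Written out in full, the earlier submodular proof needs a tail bound, a selection probability for each agent, monotonicity of the selection rule, and a correlation inequality to combine them. Lemma~\ref{l:overflow} replaces all four and is about as long as a proof of the tail bound alone.

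The earlier additive proof, together with the theorem of Yan that it cites, transforms the instance step by step. It equalizes the bang-per-buck, equalizes the prices, makes the constraint bind, equalizes the probabilities, lets the number of agents tend to infinity, and finally removes a fractional agent. The argument of \citet{JL26} avoids the equalization of probabilities and the limit, but it does not cover unequal prices, and it treats slack and weights in steps of their own. Lemma~\ref{l:knapsack} handles all of these features at once. Of the earlier route, only the closing Poisson computation remains.

\paragraph{Paper Organization.}
Section~\ref{s:prelim} fixes the model and Section~\ref{s:exante} chooses the prices. Sections~\ref{s:submodular} and~\ref{s:additive} contain the two new proofs and can be read in either order. Sections~\ref{s:symmetric} and~\ref{s:irregular} derive the symmetric and irregular cases.

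\section{Preliminaries}
\label{s:prelim}

The agents $1,\dots,n$ have independent private costs $c_i\ge0$. The distribution $F_i$ of $c_i$ is supported on an interval, where it has a positive density. Its \emph{cost curve} $C_i(q)=qF_i^{-1}(q)$ is the expected payment from an offer that is accepted with probability $q$. Until Section~\ref{s:irregular} the distributions are \emph{regular}, meaning that each $C_i$ is convex.

The principal has a budget $B>0$ and a value $v(S)\ge0$ for hiring the set $S$. Write $v(i\mid S)=v(S\cup\{i\})-v(S)$. We always assume that $v$ is \emph{monotone submodular}: $v(i\mid S)$ is nonnegative and nonincreasing in $S$. We call $v$ \emph{additive} if $v(S)=\sum_{i\in S}v_i$. The \emph{multilinear extension} $V(\qs)$ is the expected value of a set that contains each $i$ independently with probability $q_i$. It is nondecreasing in $\qs$.

The benchmark $\OPT$ is the supremum of the expected value over incentive compatible, individually rational mechanisms whose \emph{expected} total payment is at most $B$. These include all such mechanisms that never overspend. We need one fact about them.

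\begin{lemma}[\citealp{Mye81}]
\label{l:myerson}
Fix an incentive compatible, individually rational mechanism and an agent whose support has upper end $\bar c\le\infty$. The probability $x(c)$ that she is hired when her cost is $c$ is nonincreasing in $c$, and her expected payment at cost $c$ is at least $c\,x(c)+\int_c^{\bar c}x(t)\,dt$.
\end{lemma}

\begin{definition}
A \emph{posted pricing} with prices $\hat c_1,\dots,\hat c_n$ meets the agents one at a time. It hires agent $i$ and pays her $\hat c_i$ if $c_i\le\hat c_i$ and at least $\hat c_i$ of the budget is left. It is \emph{sequential} if the principal picks the order and \emph{oblivious} if she does not.
\end{definition}

\begin{definition}
For a real number $k\ge1$, the market is \emph{$k$-large} if every price is at most $B/k$.
\end{definition}

A posted pricing is truthful and never overspends. In a $k$-large market we always choose the unit of money so that $B=k$. Let $R=\{i:c_i\le\hat c_i\}$ be the set of \emph{willing} agents, and put
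\[
X_i=\hat c_i\,\ind[i\in R],\qquad m_i=\E[X_i].
\]
The $X_i$ are independent and lie in $[0,1]$.

\section{The Ex Ante Relaxation}
\label{s:exante}

This section chooses prices as though the budget had to hold only on average. For $t\in(0,1]$, let $\hqs$ be an optimal solution of
\begin{equation}
\label{eq:program}
\max_{\qs\in[0,1]^n}\ V(\qs)\qquad\text{subject to}\qquad\sum\nolimits_iC_i(q_i)\le tB.
\end{equation}
We call $\hat c_i=F_i^{-1}(\hat q_i)$ the \emph{ex ante prices for budget $tB$}. Under these prices $\E[v(R)]=V(\hqs)$ and $\sum_im_i\le tB$. Two standard facts about $V$ relate them to $\OPT$.

\begin{lemma}
\label{l:scaling}
If $t\in[0,1]$ and $\qs\ge t\qs'$, then $V(\qs)\ge tV(\qs')$.
\end{lemma}

\begin{proof}
Draw $S$ with independent probabilities $\qs'$, and form $S'$ by keeping each element of $S$ independently with probability $t$. Let $S_{<i}=S\cap\{1,\dots,i-1\}$. By submodularity,
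\[
v(S')=v(\emptyset)+\sum_{i\in S'}v(i\mid S'_{<i})\ge v(\emptyset)+\sum_{i\in S'}v(i\mid S_{<i}).
\]
Given $S$, the right side has mean $v(\emptyset)+t(v(S)-v(\emptyset))\ge t\,v(S)$. Hence $V(\qs)\ge V(t\qs')\ge tV(\qs')$.
\end{proof}

\begin{lemma}[\citealp{CCPV07}]
\label{l:gap}
If $W$ is any random set and $q_i=\Prb[i\in W]$, then $V(\qs)\ge(1-1/e)\,\E[v(W)]$.
\end{lemma}

\begin{proof}
Let $f(s)=V(s\qs)$, and draw $S$ with independent probabilities $s\qs$, independently of $W$. The $i$th partial derivative of $V$ at $s\qs$ is $\E[v(i\mid S\setminus\{i\})]\ge\E[v(i\mid S)]$. Therefore
\[
f'(s)\ge\E\Big[\sum_{i\in W}v(i\mid S)\Big]\ge\E[v(S\cup W)-v(S)]\ge\E[v(W)]-f(s).
\]
So $e^s(\E[v(W)]-f(s))$ is nonincreasing. Compare $s=1$ with $s=0$ and use $f(0)\ge0$.
\end{proof}

For additive $v$ we have $V(\qs)=\E[v(W)]$ exactly. From now on, $\alpha=1$ if $v$ is additive and $\alpha=1-1/e$ otherwise.

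\begin{theorem}
\label{t:exante}
An optimal solution of~\eqref{eq:program} satisfies $V(\hqs)\ge\alpha t\,\OPT$.
\end{theorem}

\begin{proof}
Take any mechanism in the definition of $\OPT$. Let $W$ be the set it hires, and let $q_i=\Prb[i\in W]$. Fix $i$, and let $x$ be as in Lemma~\ref{l:myerson}. Since $x$ is nonincreasing, there is a random threshold $\tau$, lying between the ends of the support, with $\Prb[\tau\ge c]=x(c)$ for almost every $c$ in the support. The payment bound of that lemma equals $\E[\tau\ind[\tau\ge c]]$. Averaging over $c$ shows that $q_i=\E[F_i(\tau)]$ and that the expected payment to $i$ is at least
\[
\E[\tau F_i(\tau)]=\E[C_i(F_i(\tau))]\ge C_i(q_i),
\]
by Jensen's inequality. Thus $\sum_iC_i(q_i)\le B$. As $C_i(tq)\le tC_i(q)$, the point $t\qs$ is feasible in~\eqref{eq:program}. Lemmas~\ref{l:scaling} and~\ref{l:gap} give $V(\hqs)\ge V(t\qs)\ge tV(\qs)\ge\alpha t\,\E[v(W)]$.
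\end{proof}

\section{Submodular Value and Arbitrary Arrivals}
\label{s:submodular}

When $\sum_iX_i\le k$, all the willing agents are hired, in whatever order they come. It is therefore enough to show that the other outcomes carry little of the expected value of $R$.

\begin{lemma}
\label{l:overflow}
For any prices in a $k$-large market and any $\eta>0$,
\[
\E\Big[v(R)\,\ind\big[\textstyle\sum_iX_i>k\big]\Big]\le(1+\eta)^{1-k}\,e^{\eta\sum_im_i}\;\E[v(R)].
\]
\end{lemma}

\begin{proof}
Let $q_i=\Prb[i\in R]$ and $w=\prod_i(1+\eta X_i)$. Since $1+\eta x\ge(1+\eta)^x$ on $[0,1]$, the indicator is at most $(1+\eta)^{-k}w$.

Reweight the probability space by the density $w/\E[w]$. This density is a product over agents, so the agents remain independent. Agent $i$ is now willing with probability
\[
q_i'=\frac{q_i+\eta m_i}{1+\eta m_i}\le(1+\eta)q_i,
\]
because $m_i\le q_i$. By Lemma~\ref{l:scaling}, $V(\qs')\le(1+\eta)V(\qs)$, and hence
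\[
\E[v(R)\,w]=V(\qs')\prod\nolimits_i(1+\eta m_i)\le(1+\eta)\,V(\qs)\,e^{\eta\sum_im_i}.\qedhere
\]
\end{proof}

A choice of $\eta$ gives the first half of the main result.

\begin{theorem}
\label{t:oblivious}
Let $\epsilon\in(0,1)$, and suppose that the ex ante prices for budget $(1-\epsilon)B$ make the market $k$-large for some $k\ge2/\epsilon$. The oblivious posted pricing with these prices has expected value at least
\[
\alpha\,(1-\epsilon)\big(1-e^{-\epsilon^2k/8}\big)\,\OPT.
\]
This holds even if the order is chosen by an adversary who sees all the costs.
\end{theorem}

\begin{proof}
Take $\eta=\epsilon/2$. Then $\sum_im_i\le(1-2\eta)k$ and $k-1\ge(1-\eta)k$. Since $\ln(1+\eta)\ge\eta-\eta^2/2$, the logarithm of the factor in Lemma~\ref{l:overflow} is at most
\[
\eta(1-2\eta)k-(1-\eta)(\eta-\eta^2/2)k=-(\eta^2+\eta^3)k/2\le-\epsilon^2k/8.
\]
So the outcomes in which all of $R$ is hired contribute at least $(1-e^{-\epsilon^2k/8})V(\hqs)$. Apply Theorem~\ref{t:exante} with $t=1-\epsilon$.
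\end{proof}

\begin{remark}
The original Lemma~12 uses the property that removing a willing agent never hurts another. A posted pricing can violate this. With budget $5$ and willing agents priced $1,1,1,1,0.5,0.9,0.4$ in that order, the last agent is hired, but she is not hired if the fifth is removed. That proof can be mended by counting only the agents hired before the budget first blocks someone. The proof above does not need the property.
\end{remark}

\section{Additive Value and Bang-per-Buck Arrivals}
\label{s:additive}

We now use the whole budget in~\eqref{eq:program} and let the principal choose the order. No willing agent is turned away before $k-1$ has been spent, so we compare the mechanism with a fractional knapsack of capacity $k-1$. Given rates $r_1,\dots,r_n\ge0$ and amounts $\boldsymbol x\in\mathbb R_+^n$, let
\[
K(\boldsymbol x)=\max\Big\{\sum\nolimits_ir_iy_i\ :\ 0\le y_i\le x_i\text{ for all }i,\ \ \sum\nolimits_iy_i\le k-1\Big\}.
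\]
The function $K$ is bounded. It is also concave, because an average of feasible solutions for two vectors is feasible for the same average of the vectors.

The constant $\rho_k$ comes from the following computation.

\begin{lemma}
\label{l:poisson}
If $T$ is Poisson with real mean $k\ge1$, then $\E[\min(T,k-1)]\ge k\rho_k$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor k\rfloor$ and $p_j=\Prb[T=j]$, with $p_{-1}=0$. We have $k-1-j\le(1-1/k)(k-j)$ and $(k-j)p_j=k(p_j-p_{j-1})$. Therefore
\[
k-1-\E[\min(T,k-1)]=\sum_{j=0}^{\ell-1}(k-1-j)\,p_j\le(k-1)\,p_{\ell-1}.
\]
The function $x^{\ell-1/2}e^{-x}$ decreases for $x\ge\ell$, so Stirling's inequality $\ell!\ge\sqrt{2\pi\ell}\,(\ell/e)^\ell$ gives
\[
\sqrt k\,p_{\ell-1}=\frac{k^{\ell-1/2}e^{-k}}{(\ell-1)!}\le\frac{\ell^{\ell+1/2}e^{-\ell}}{\ell!}\le\frac1{\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{l:knapsack}
If $X_1,\dots,X_n\in[0,1]$ are independent and their means satisfy $\sum_im_i\le k$, then
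\[
\E[K(X_1,\dots,X_n)]\ge\rho_k\sum\nolimits_ir_im_i.
\]
\end{lemma}

\begin{proof}
Put $m_0=k-\sum_{i\ge1}m_i$. Let $Z_0,\dots,Z_n$ be Poisson with means $m_0,\dots,m_n$, independent of each other and of the $X_i$. Their sum $T$ is Poisson with mean $k$.

Let $h$ be concave on $\mathbb R_+$, and let $L$ be the affine function that agrees with $h$ at $0$ and $1$. Then $h\ge L$ on $[0,1]$, while $h\le L$ at every nonnegative integer. So $\E[h(X_i)]\ge L(m_i)\ge\E[h(Z_i)]$. Applying this to one coordinate of $K$ at a time, with the others held fixed, gives
\[
\E[K(X_1,\dots,X_n)]\ge\E[K(Z_1,\dots,Z_n)].
\]

The program on the right has the feasible solution $y_i=Z_i\min(T,k-1)/T$, read as $0$ if $T=0$. Given $T$, the variable $Z_i$ is binomial with mean $Tm_i/k$. Hence $\E[y_i]=(m_i/k)\,\E[\min(T,k-1)]\ge\rho_km_i$, by Lemma~\ref{l:poisson}.
\end{proof}

The second half of the main result follows.

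\begin{theorem}
\label{t:sequential}
Let $v$ be additive, and suppose that the ex ante prices for budget $B$ make the market $k$-large. The sequential posted pricing that offers these prices in decreasing order of $v_i/\hat c_i$ has expected value at least $(1-1/\sqrt{2\pi k})(1-1/k)\,\OPT$.
\end{theorem}

\begin{proof}
Agents with price zero have $\hat q_i=0$ and can be ignored. Let $r_i=v_i/\hat c_i$, and number the agents in their order of arrival. The rates are nonincreasing, so $K(X_1,\dots,X_n)$ is attained by filling the knapsack greedily in this order. If the greedy solution has $y_i>0$, then $i$ is willing and $X_1+\dots+X_{i-1}<k-1$. The mechanism therefore hires $i$ and gains $v_i=r_iX_i\ge r_iy_i$. Its value is thus at least $K(X_1,\dots,X_n)$. By Lemma~\ref{l:knapsack} and Theorem~\ref{t:exante}, its expected value is at least
\[
\rho_k\sum\nolimits_ir_im_i=\rho_k\sum\nolimits_iv_i\hat q_i\ge\rho_k\,\OPT.\qedhere
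\]
\end{proof}

\begin{remark}
Working with capacity $k-1$ also covers fractional $k$. The original Lemma~15 asserts a ratio of $1-1/\sqrt{2\pi k}$ for the fractional knapsack of capacity $k$, and this can fail when $k$ is not an integer. Take $k=3/2$, unit values and prices, and acceptance probabilities $k/n$. As $n$ grows, the ratio tends to $1-\frac32e^{-3/2}<0.666$, whereas $1-1/\sqrt{3\pi}>0.674$. Theorem~\ref{t:sequential} shows that the guarantee for the mechanism nevertheless holds for every real $k\ge1$.
\end{remark}

\section{Symmetric Environments}
\label{s:symmetric}

The main result is now proved. The two extensions use Lemma~\ref{l:knapsack} with all rates equal to one, where it reads
\begin{equation}
\label{eq:unit}
\E\Big[\min\Big(\sum\nolimits_iX_i,\ k-1\Big)\Big]\ge\rho_k\sum\nolimits_im_i.
\end{equation}
Suppose that all agents have the same regular distribution $F$, with cost curve $C$, and that $v(S)=g(|S|)$. Interpolated linearly, $g$ is nonnegative, nondecreasing and concave on $[0,n]$. Let $\hat q$ be the largest $q\in[0,1]$ with $nC(q)\le B$, and let $\hat c=F^{-1}(\hat q)$.

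\begin{corollary}
\label{c:symmetric}
If $k=B/\hat c\ge1$, then offering $\hat c$ to every agent, in any order, has expected value at least $\rho_k\,\OPT$.
\end{corollary}

\begin{proof}
If $\hat q=1$, everyone is hired. Otherwise $nC(\hat q)=B$, that is, $n\hat q=k$. Suppose that a benchmark mechanism hires a set $W$ with marginals $q_i$. The proof of Theorem~\ref{t:exante} gives $\sum_iC(q_i)\le B$, so by convexity the average of the $q_i$ is at most $\hat q$. Hence $\E[g(|W|)]\le g(\E[|W|])\le g(k)$, and so $\OPT\le g(k)$.

The posted pricing hires $H=\min(|R|,\lfloor k\rfloor)$ agents. By~\eqref{eq:unit}, $\E[H]\ge\rho_kk$. Since $H\le k$, concavity gives $g(H)\ge Hg(k)/k$.
\end{proof}

\section{Irregular Costs}
\label{s:irregular}

Without regularity, we iron \citep{Mye81,BR89}. Replace $C_i$ in~\eqref{eq:program} by its convex envelope $\bar C_i$. The point $(\hat q_i,\bar C_i(\hat q_i))$ is an average of at most two points on the graph of $C_i$. So there is a random price $\hat c_i$, taking at most two values, that is accepted with probability $\hat q_i$ and has expected payment $m_i=\bar C_i(\hat q_i)$. These prices are drawn independently in advance. The market is $k$-large if all their possible values are at most $B/k$. The next statement covers the original Theorems~32 and~35.

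\begin{corollary}
Theorems~\ref{t:oblivious} and~\ref{t:sequential} hold for irregular distributions with these random prices. In the latter, the order is determined by the realized prices.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{t:exante} goes through because $\bar C_i$ is convex, $\bar C_i\le C_i$ and $\bar C_i(0)=0$. Section~\ref{s:submodular} uses only independence across agents and $0\le X_i\le\ind[i\in R]$, so it is unchanged.

For Theorem~\ref{t:sequential}, the rates $r_i=v_i/\hat c_i$ are now random. (A zero price is almost surely refused, and we give it rate $0$.) For $s>0$, let $P_s$ be the total paid to agents with $r_i>s$, and let $Y_s=\sum_iX_i\ind[r_i>s]$. These agents come first, so $P_s\ge\min(Y_s,k-1)$. The summands of $Y_s$ are independent, lie in $[0,1]$, and have total mean at most $k$. The value of the mechanism is $\int_0^\infty P_s\,ds$. By~\eqref{eq:unit}, its expectation is at least
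\[
\rho_k\int_0^\infty\E[Y_s]\,ds=\rho_k\sum\nolimits_i\E[r_iX_i]=\rho_k\sum\nolimits_iv_i\hat q_i\ge\rho_k\,\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}

Both guarantees follow from replacing the distribution of the willing agents by a more convenient one: a reweighted product distribution for submodular values, and a Poisson distribution for additive values. Neither Lemma~\ref{l:overflow} nor Lemma~\ref{l:knapsack} uses the optimality of the prices. They therefore apply to any feasible solution of~\eqref{eq:program} with small enough prices, and an algorithm that solves the program approximately loses only its own approximation factor.

\end{document}
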